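\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{Exact $f(R)$-cosmological models without Killing vectors, with growth of structure before the accelerated phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the Szekeres dust solutions of $f(R)$ gravity which have a non-constant Ricci scalar and no spherical, plane or hyperbolic symmetry. In the Noether-symmetric theory $f\propto(R-R_0)^{3/2}$ they are elementary, and they include models without any Killing vector which pass from deceleration to acceleration while the density contrast grows. The only power laws with solutions of this kind are $R^{3/2}$ and $R^{5/4}$. We also obtain a theory with $f_R>0$ and $f_{RR}>0$ in which a spatially complete universe starts with uniform density, forms nonlinear structure while it decelerates, and then accelerates for ever.
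\end{abstract}

The accelerated expansion of the Universe may be due to a dark energy or to a change in the law of gravity. The simplest change is to replace the Ricci scalar $R$ in the action of General Relativity (GR) by a function $f(R)$. Such a theory has to account both for the acceleration and for an earlier decelerated epoch in which matter became inhomogeneous. Its field equations are of fourth order, and exact solutions in which this history can be followed are scarce.

Capozziello, Martin-Moruno and Rubano \cite{CMR} used a Noether symmetry to integrate the Friedmann--Robertson--Walker (FRW) equations of $f\propto R^{3/2}$ with dust, and found a scale factor which decelerates and then accelerates. The list of solvable theories has grown since then. Noether point symmetries integrate the flat dust equations for $f\propto|R-R_0|^{3/2}$ and $f\propto|R-R_0|^{7/8}$ \cite{PTB}, and Killing tensors give further cases \cite{Killing}; see also \cite{other}. All these solutions have six Killing vectors, so they do not contain the structures for which the decelerated phase is wanted. The closest inhomogeneous result is that of Sussman and Jaime \cite{SJ}, who found spherically symmetric dust solutions for $f\propto(R-R_0)^{1/2}$. In GR one has the dust solutions of Szekeres \cite{Szekeres}, which in general have no Killing vector \cite{BST}, and these have also been studied with scalar fields in other theories \cite{scalar}. We know of no exact $f(R)$ dust solution with non-constant $R$ and no Killing vector.

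In this paper we construct such solutions and classify them within the Szekeres metrics (\ref{metric}). We call one of these metrics \emph{proper} if it does not reduce to the spherical, plane or hyperbolic form; the precise condition is given below. For comoving dust with non-zero shear and non-constant $R$, we prove the following.
\begin{enumerate}
\item[(i)] In every proper solution $R$ depends on time only and the metric is of class II. The proper solutions are exactly those given by the three ordinary differential equations (\ref{system}), which also determine $f$.
\item[(ii)] For $f\propto|R-R_0|^{3/2}$ all proper solutions are elementary. For each $R_0\geq0$, and so in particular in the theory of \cite{CMR}, some have positive density, a growing density contrast and no Killing vector. For $R_0>0$ these pass from deceleration to acceleration.
\item[(iii)] The theory $f\propto|R|^n$ has a proper solution if and only if $n=3/2$ or $n=5/4$.
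\item[(iv)] There is an $f$ with $f_R>0$ and $f_{RR}>0$ which has solutions on $(0,\infty)\times\mathbb R^3$ with complete slices, positive density and no Killing vector. Their density contrast vanishes at the big bang, becomes nonlinear while all the dust decelerates, and freezes in a final phase in which all the dust accelerates.
\item[(v)] If a solution is not proper, has $R=R(t)$ and is not spatially homogeneous, then $f\propto|R-R_0|^{7/8}$ or $f\propto|R-R_0|^{1/2}$. Both cases occur.
\end{enumerate}
The classification statements are local. All functions are smooth, and we work near a generic point, that is, a point of an open dense set. If $R$ is constant the field equations are those of GR with a cosmological constant, which is why that case is left out.

We use the signature $(-+++)$ and $8\pi G=1$, with $R>0$ in de Sitter space, so that the Lagrangian of \cite{CMR} is a positive multiple of $R^{3/2}$. The action is
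\begin{equation}
\mathcal A=\frac12\int d^4x\,\sqrt{-g}\,f(R)+\mathcal A_m ,
\end{equation}
and we assume $f_R>0$ and $f_{RR}\neq0$. In terms of $\phi=f_R$ and $V(\phi)=R\phi-f$, the field equations with dust are
\begin{equation}\label{field}
\phi\,G_{\mu\nu}-\nabla_\mu\nabla_\nu\phi+g_{\mu\nu}\left(\Box\phi+\tfrac12V\right)=\rho\,u_\mu u_\nu ,\qquad R=V_\phi .
\end{equation}
They imply that the dust is conserved. Any $V$ with $V_{\phi\phi}\neq0$ gives back a theory through $f=\phi V_\phi-V$.

Following the idea of Goode and Wainwright \cite{GW}, we write both classes of Szekeres metrics in a single form, leaving the time dependence arbitrary:
\begin{equation}\label{metric}
ds^2=-dt^2+Y^2(t,r)\left[\chi^2dr^2+\sigma_{ij}dx^idx^j\right],\qquad \chi=A(r,x)+F(t,r)\neq0,\qquad u=\partial_t .
\end{equation}
Here $x=(x^1,x^2)$ and $\sigma_{ij}=\delta_{ij}/E^2$, where $E=e_0|x|^2+2e_1x^1+2e_2x^2+e_3$ has coefficients depending on $r$. The curvature $\epsilon=4(e_0e_3-e_1^2-e_2^2)$ of $\sigma$ is a constant. A dot, a prime and a stroke will denote $\partial_t$, $\partial_r$ and the covariant derivative of $\sigma$.

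In class I one has $Y'\neq0$ and, for some function $W(r)\neq0$,
\begin{equation}\label{classI}
A=-\frac{E'}{WE},\qquad F=\frac{Y'}{WY}.
\end{equation}
Then $A_{|ij}=-\epsilon A\sigma_{ij}$, and we put $K=\epsilon-W^2$ and $\beta=W'$. In class II one has $Y=a(t)$ and $E'=0$, and we put $W=0$ and $K=\epsilon=k$. In this class $EA$ is any polynomial of the same form as $E$, with coefficients depending on $r$. Equivalently,
\begin{equation}\label{hess}
A_{|ij}=(\beta-kA)\,\sigma_{ij}
\end{equation}
for some function $\beta(r)$. The metric is proper if $A_{|i}\neq0$. If $A$ does not depend on $x$, it can be set to zero by redefining $Y,E,W$ in class I and $F$ in class II, and the metric has spherical, plane or hyperbolic symmetry.

In order to write the curvature, let
\[
H=\frac{\dot Y}{Y},\qquad s=\frac{\dot F}{\chi},\qquad P=\frac K{Y^2},\qquad N=\frac{KF+\beta}{Y^2}.
\]
The principal expansion rates of the dust are $H+s$, $H$, $H$, so non-zero shear means $\dot F\neq0$. In both classes $(Y/E)'=WY\chi/E$. With this relation and the formulas for $A_{|ij}$, one finds that the slices $t=\mathrm{const}$ have a diagonal Ricci tensor, with sectional curvature $P$ in the plane $(x^1,x^2)$ and $P-N/\chi$ in the planes $(r,x^i)$. The components $G_{tr}$ and $G_{ti}$ vanish because $H'=W\dot F$ and $(s\chi)_{|i}=0$. The Einstein tensor is therefore diagonal, with
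\begin{equation}\label{einstein}
\begin{gathered}
G_{tt}=3(H^2+P)+\frac{2(H\dot F-N)}{\chi},\qquad G^r{}_r=-(2\dot H+3H^2+P),\\
G^i{}_j=\Big(G^r{}_r-\frac{\ddot F+3H\dot F-N}{\chi}\Big)\delta^i_j ,
\end{gathered}
\end{equation}
and the Ricci scalar is
\begin{equation}\label{ricci}
R=\bar R+\frac Q\chi,\qquad \bar R=6(\dot H+2H^2+P),\qquad Q=2(\ddot F+4H\dot F-2N).
\end{equation}
Note that $\bar R$ and $Q$ do not depend on $x$.

We first show that \emph{a proper solution has $Q=0$ and $R=R(t)$}. Suppose that $Q\neq0$ on an open set. At fixed $(t,r)$, the field $\phi=f_R(\bar R+Q/\chi)$ is then a function of $\chi$ with non-zero derivative. Since $A_{|ij}$ is proportional to $\sigma_{ij}$, the trace-free part of the $ij$ equations says that $\phi_{\chi\chi}A_{|i}A_{|j}$ is also proportional to $\sigma_{ij}$. This forces $\phi_{\chi\chi}=0$, so $\phi=\phi_0(t,r)+\phi_1(t,r)\chi$ with $\phi_1\neq0$. Integrating $dV=R\,d\phi$ at fixed $(t,r)$ gives
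\[
V=\phi_1\left(\bar R\chi+Q\ln|\chi|\right)+V_0(t,r).
\]
On the other hand, $\phi$ and the metric are rational functions of $x$, so the $rr$ equation makes $V$ a rational function of $x$. Thus $\ln|\chi|$ is rational. This is impossible: along a line on which $\chi$ is not constant, its logarithmic derivative has a complex pole with non-zero residue, while the derivative of a rational function has none. Hence $Q=0$ and $\phi=\phi(t,r)$. The $ri$ equations now read $A_{|i}\phi'=0$, so $\phi$ and $R$ depend on $t$ only.

From now on $\phi=\phi(t)$, and we put
\[
h=\dot\phi/\phi\neq0,\qquad J=H-h .
\]
We have $\nabla^r\nabla_r\phi=-(H+s)\dot\phi$, $\nabla^i\nabla_j\phi=-H\dot\phi\,\delta^i_j$ and $\Box\phi=-\ddot\phi-(3H+s)\dot\phi$. The off-diagonal field equations hold identically, and (\ref{field}) is equivalent to
\begin{align}
\frac V{2\phi}&=2\dot H+3H^2+P+\dot h+h^2+2hH,\label{E1}\\
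N&=\ddot F+(3H+h)\dot F,\label{E2}\\
V_\phi&=\bar R+Q/\chi,\label{E3}\\
\frac\rho\phi&=3(H^2+hH+P)-\frac V{2\phi}+\frac{(2H+h)\dot F-2N}{\chi}.\label{E4}
\end{align}

Let us solve these equations for a proper metric of class II; class I is treated at the end. Combining $Q=0$ with (\ref{E2}), we obtain
\begin{equation}\label{two}
J\dot F=N,\qquad \ddot F+2(H+h)\dot F=0 .
\end{equation}
The second equation gives $\dot F=C(r)/y^2$, where $y=a\phi$ and $C\neq0$. We set $C=1$ by redefining $r$ and, if necessary, the sign of $\chi$. By moving a function of $r$ from $F$ to $A$ we also arrange that $F=F(t)$. The first equation becomes $J=(kF+\beta)\phi^2$, so $\beta$ is a constant. Next, define $D$ and $\Gamma$ by
\begin{equation}\label{friedmann}
\frac V\phi=6\,(H^2+hH+P-\Gamma),\qquad \Gamma=\frac{D}{3a^3\phi}.
\end{equation}
Differentiation gives the identity
\begin{equation}\label{Ddot}
\frac{\dot D}{a^3\phi}=3H\Big(2\dot H+3H^2+P+\dot h+h^2+2hH-\frac V{2\phi}\Big)+\frac h2\,(\bar R-V_\phi).
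\end{equation}
By (\ref{E1}) and (\ref{E3}), $D$ is a constant. It is the amount of dust in the FRW solution with the same $a$, $\phi$ and $k$. Equations (\ref{E4}) and (\ref{two}) give $\rho a^3\chi=DA+DF+3ah/\phi$. Since the dust is conserved, $M=DF+3ah/\phi$ is a constant too. We have thus arrived at
\begin{equation}\label{system}
\dot F=\frac1{y^2},\qquad \frac d{dt}\frac{a^2}{y}=(kF+\beta)\,y,\qquad \frac d{dt}\frac{a^2}{y^2}=\frac{2(DF-M)}{3y},
\end{equation}
with
\begin{equation}\label{density}
\phi=\frac ya,\qquad \rho=\frac{DA+M}{a^3(A+F)} .
\end{equation}

Conversely, take any constants $k,\beta,D,M$, any solution of (\ref{system}) with $a,y>0$ and $h\neq0$, and any $A$ obeying (\ref{hess}). Equations (\ref{two}) hold, and so do (\ref{E2}) and $Q=0$. The last two equations of (\ref{system}) say that $J=(kF+\beta)\phi^2$ and $3ah/\phi=M-DF$, and their derivatives give
\begin{equation}\label{rates}
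\dot h=-hJ-\Gamma,\qquad \dot H=P+hJ-\Gamma .
\end{equation}
Since $\phi$ is monotonic, (\ref{friedmann}) defines a function $V(\phi)$. Substituting (\ref{rates}) we find that (\ref{E1}) holds. Then (\ref{Ddot}) gives (\ref{E3}), and (\ref{E4}) gives (\ref{density}). Therefore, \emph{the proper solutions of class II are exactly those given by (\ref{hess}), (\ref{system}) and (\ref{density}), on the intervals where $h\dot R\neq0$, and the theory is fixed by (\ref{friedmann})}. The admissible theories depend on finitely many parameters, while $A$ contains three arbitrary functions of $r$.

These solutions have in general no symmetry. \emph{Suppose that for each $r$ the function $A$ has a non-degenerate critical point $x_0(r)$ with critical value $A_0(r)$, and that $x_0'\neq0$ and $A_0'\neq0$. Then there is no Killing vector, even locally.} Indeed, a Killing vector preserves $R$, so it is tangent to the slices and commutes with $\partial_t$. It also preserves the eigenspaces of the shear and the scalar $s=\dot F/(A+F)$. It therefore has the form $c(r)\partial_r+\eta^i(x)\partial_i$, with $cA'+\eta^iA_{|i}=0$. The Killing equations then say that $c$ is constant and that $\eta$ is a Killing vector of $\sigma$. The relation $cA'+\eta^iA_{|i}=0$ is rational in $x$, so it holds on the whole surface, and at $x_0(r)$ it gives $c=0$. Now $\eta$ preserves $A$ for each $r$, so it vanishes along the curve $x_0(r)$. A Killing vector of a surface which vanishes along a curve is zero.

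We now look for the Noether-symmetric theory in this family. From (\ref{friedmann}), (\ref{rates}) and $V_\phi=\bar R$ we have
\begin{equation}\label{ids}
V_\phi-\frac V\phi=6\,(H^2-h^2+P),\qquad
\frac{3V}\phi-V_\phi=6\left[(H+h)^2+P-2\Gamma\right]=6\,\frac{\ddot y}{y}.
\end{equation}
Using also $\dot P=-2HP$ and $\dot\Gamma=-(3H+h)\Gamma$, we find
\begin{equation}\label{Delta}
\frac d{dt}\Big(\frac{3V}\phi-V_\phi\Big)=12\,(hP+\Gamma J)=\frac{4\phi}{a^3}\,\Delta,\qquad \Delta=kM+\beta D .
\end{equation}
The bracket on the left is a constant $2R_0$ if and only if $V=R_0\phi+\lambda\phi^3$. In that case $R-R_0=3\lambda\phi^2$ and $f=2\lambda\phi^3$. Hence \emph{$f\propto|R-R_0|^{3/2}$ if and only if $\Delta=0$}. By (\ref{ids}), $y$ then obeys the linear equation $\ddot y=R_0y/3$. Since $\dot F=1/y^2$, the product $yF$ is a second solution of this equation, and by (\ref{system}) $a^2/y$ is the integral of a solution. So all the functions are elementary.

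Take $R_0=3\omega^2>0$, $k=1$ and $\beta=M=0$, and let $y_0=\cosh\omega t_0$ with $t_0>0$. Substitution in (\ref{system}) shows that
\begin{equation}\label{closed}
y=\cosh\omega t,\qquad a=\frac1\omega\sqrt{y\,(y-y_0)},\qquad F=\frac{\tanh\omega t}{\omega},\qquad D=\frac32\,y_0
\end{equation}
is a solution for $t>t_0$. The first equation of (\ref{ids}) gives $\lambda=3$, that is
\begin{equation}\label{f32}
f(R)=\tfrac29\,(R-R_0)^{3/2}.
\end{equation}
Any other positive factor is obtained by rescaling $f$ and $\rho$ together. Here $\sigma$ is the metric of the sphere of unit vectors $\mathbf n$, and $A=\mathbf v(r)\cdot\mathbf n$ with $\mathbf v(r)$ arbitrary. If the length and the direction of $\mathbf v$ both have non-zero derivative, there is no Killing vector. The density contrast is
\begin{equation}\label{contrast}
\delta=\frac{\rho}{D/a^3}-1=-\frac{F}{A+F}.
\end{equation}
The comoving regions $A>0$ and $A<-1/\omega$ are regular and have positive density for all $t>t_0$. The first is underdense and the second is overdense. In both, $|\delta|$ increases to a finite limit, while $F$ grows by the factor $\coth\omega t_0$, which is arbitrarily large for small $t_0$.

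As for the expansion, (\ref{closed}) gives
\[
4\omega^2a^3\ddot a=4y^4-6y_0y^3+y_0^2y^2+y_0^2 .
\]
The right side is negative at $y=y_0$, and its derivative $2y(8y-y_0)(y-y_0)$ is positive for $y>y_0$. So $\ddot a$ changes sign exactly once. An observer moving with the dust measures the local scale factor $\ell=a|\chi|^{1/3}$. This behaves as $(t-t_0)^{1/2}$ near the big bang, as in \cite{CMR}, and as $e^{\omega t}$ at late times. Every dust worldline in the two regions thus begins decelerated and ends accelerated.

The limit $\omega\to0$ of (\ref{closed}) is a solution of the theory $f=\frac29R^{3/2}$ itself:
\begin{equation}\label{pure}
ds^2=-dt^2+a^2\left[(A+t)^2dr^2+d\mathbf n^2\right],\qquad a^2=\frac{t^2-t_0^2}{2},\qquad R=\frac9{a^2},\qquad \rho=\frac{3A}{2a^3(A+t)} .
\end{equation}
In the region $A>0$ it has positive density and a growing contrast, and for the same choice of $\mathbf v$ it has no Killing vector. This completes the proof of (ii).

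The constant $R_0$ is needed for the transition of $a$ to acceleration. If $R_0=0$, then $\dot y$ is constant and the second equation of (\ref{ids}) gives $\dot y^2a^2=2Dy/3-ky^2$. For $\dot y\neq0$ this implies $H^2-h^2=-P$, and so $\lambda=0$, which is excluded. For $\dot y=0$ the function $a^2$ is quadratic in $t$, and $a^3\ddot a$ is constant.

The theory (\ref{f32}) also has solutions which are regular on complete slices. For $k=-1$, $\beta=M=0$ and any $y_0>0$, the system (\ref{system}) is solved for $t>0$ by
\begin{equation}\label{open}
y=\sinh\omega t,\qquad a=\frac1\omega\sqrt{y\,(y+y_0)},\qquad F=-\frac{\coth\omega t}\omega,\qquad D=\frac32\,y_0 ,
\end{equation}
again with $\lambda=3$. Now $\mathbf n$ runs over the future unit hyperboloid of three-dimensional Minkowski space, and $A=\mathbf v(r)\cdot\mathbf n<0$ for any future timelike $\mathbf v$. Hence $|\chi|>1/\omega$ and $\rho>0$ everywhere. The local scale factor goes from $t^{1/6}$ to $e^{\omega t}$. In this model, however, the contrast decreases with time.

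Let us now prove (iii). For $f\propto|R|^n$ we have $V/\phi\propto\phi^p$, with $p=1/(n-1)$. If $\Delta=0$, then $n=3/2$. Suppose that $\Delta\neq0$, and put $\xi=H/h$, $\mu=\Gamma/h^2$ and $\nu=P/h^2$. Equations (\ref{friedmann}), (\ref{ids}) and (\ref{Delta}) give
\begin{equation}\label{power}
\xi^2-1+\nu=p\,(\xi^2+\xi+\nu-\mu),\qquad (2-p)(\xi^2-1+\nu)=2\,[\nu+\mu(\xi-1)]\neq0 .
\end{equation}
Equation (\ref{Delta}) also says that $h\phi^p\propto\phi/a^3$. Since $\dot h/h^2=1-\xi-\mu$, the logarithmic derivative of this relation gives $\mu=p+2\xi$. The second equation of (\ref{power}) becomes $p\nu=(1-\xi)[(p+2)\xi+3p-2]$, and the first becomes
\[
2(p-1)\,\xi^2+\left[3(p-1)^2+1\right]\xi+(p-1)(p^2-2p+2)=0 .
\]
The middle coefficient never vanishes, so $\xi$ is constant, and so are $\mu$ and $\nu$. By (\ref{rates}), the conditions $\dot\xi=\dot\mu=\dot\nu=0$ are
\[
\xi^2-1+\nu+\mu(\xi-1)=0,\qquad \mu\,(2\mu-\xi-3)=0,\qquad \nu\,(\mu-1)=0 .
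\]
The first of these and (\ref{power}) show that $\xi^2\neq1$. If $\nu\neq0$, the other two give $\mu=1$ and $\xi=-1$, a contradiction. Thus $\nu=0$ and $\mu\neq0$, so $\mu=-\xi-1=(\xi+3)/2$. It follows that $\xi=-5/3$, $\mu=2/3$ and $p=4$, that is $n=5/4$. This case does occur, since
\begin{equation}\label{f54}
a=t^{5/6},\qquad y=t^{1/3},\qquad F=3t^{1/3},\qquad k=M=0,\qquad \beta=\tfrac43,\qquad D=\tfrac12
\end{equation}
solves (\ref{system}), with $R=10/(3t^2)$ and $f_R=(3R/10)^{1/4}$.

The solution (\ref{f54}) never accelerates. To prove (iv), we deform it at low curvature. Keep $k=M=0$, and introduce $b=-h/H$ and the growth rate $\gamma=\dot F/(HF)$, as functions of $\tau=\ln a$. Then $\Gamma=b\gamma H^2$, and (\ref{system}) and (\ref{rates}) give
\begin{equation}\label{plane}
\frac{db}{d\tau}=b\,(1+b)(b+\gamma-1),\qquad \frac{d\gamma}{d\tau}=\gamma\left[b^2+3b-2-(1-b)\gamma\right],
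\end{equation}
\begin{equation}\label{recover}
\frac{d\ln H}{d\tau}=-b\,(1+b+\gamma),\qquad \frac{d\ln\phi}{d\tau}=-b,\qquad F=\frac1{y^2H\gamma}.
\end{equation}
Conversely, let $b,\gamma>0$ solve (\ref{plane}), define positive $H,\phi,F$ by (\ref{recover}), and set $dt=d\tau/H$. Logarithmic differentiation shows that $\dot F=1/y^2$, and that $\beta=(1+b)H/\phi^2$ and $D=3abH/(F\phi)$ are positive constants. So we recover a solution of (\ref{system}).

The solution (\ref{f54}) is the fixed point $(b,\gamma)=(3/5,2/5)$. The Jacobian matrix there is
\[
\frac1{25}\begin{pmatrix}24&24\\46&-4\end{pmatrix},
\]
with eigenvalues $\frac25(1\pm\sqrt{13})$. The point is a saddle, and the two components of its unstable direction have the same sign. We choose the unstable orbit on which $b$ and $\gamma$ initially decrease.

On this orbit $b$ and $\gamma$ stay positive, because the axes are invariant. They also keep decreasing. The off-diagonal entries of the Jacobian matrix of (\ref{plane}) are $b(1+b)$ and $\gamma(2b+3+\gamma)$, which are positive. So if one of $db/d\tau$ and $d\gamma/d\tau$ reached zero while the other was negative, it would do so with a negative derivative, which is impossible. They cannot vanish together at finite $\tau$. The orbit therefore tends to a fixed point with $b+\gamma<1$, and the only one is the origin. The eigenvalues there are $-1$ and $-2$, so $b$ and $\gamma$ decay exponentially in $\tau$. By (\ref{recover}) and $d\ln F/d\tau=\gamma$, the functions $H$, $\phi$ and $F$ tend to finite positive limits as $t\to\infty$.

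In the past the orbit approaches the saddle exponentially. Hence there is a big bang at a finite time, which we call $t=0$, and near it $a$, $\phi$, $F$ and $R$ follow the powers of (\ref{f54}). From (\ref{ids}) and (\ref{Delta}),
\[
\frac{f_R}{f_{RR}}=\frac{\dot R}{h}=18\,(H^2-h^2)-\frac{12\,\Gamma J}{h}=6H^2(1+b)\left[3(1-b)+2\gamma\right]>0 .
\]
So $R$ decreases monotonically from infinity to $12H_\infty^2$, where $H_\infty$ is the limit of $H$. The orbit defines a single function $f(R)$ on this whole range, with $f_R>0$ and $f_{RR}>0$, and with $f$ asymptotic to a multiple of $R^{5/4}$ at high curvature. The deceleration parameter of $a$ is $b(1+b+\gamma)-1$, which decreases monotonically from $1/5$ to $-1$.

For the spatial profile we take $E=1$ and
\begin{equation}
A=\tfrac12\beta\,|x-x_0(r)|^2+A_0(r),\qquad \inf A_0>0 ,
\end{equation}
which solves (\ref{hess}). Then $\chi>F>0$ and $\rho>0$ on all of $(0,\infty)\times\mathbb R^3$, and the slices are complete. There is no Killing vector if $x_0'\neq0$ and $A_0'\neq0$. By (\ref{contrast}), the contrast tends to zero uniformly at the big bang, and $|\delta|$ increases to a finite limit. The structure which forms is an elongated void centred on the arbitrary curve $x_0(r)$.

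It remains to follow the local scale factor. Equation (\ref{two}) gives $\dot s=-2(H+h)s-s^2$, and so
\[
\frac{\ddot\ell}{\ell}=\frac{\ddot a}{a}-\frac23\,hs-\frac29\,s^2 .
\]
Since $0<s<\gamma H$, at every point we have
\begin{equation}
1-b\,(1+b+\gamma)-\frac29\,\gamma^2\;<\;\frac{\ddot\ell}{\ell H^2}\;<\;1-b\Big(1+b+\frac\gamma3\Big).
\end{equation}
The upper bound tends to $-1/25$ at the big bang, and the lower bound tends to $1$ at late times. Hence there are times $0<t_1<t_2$, independent of $A$, such that all the dust decelerates for $t<t_1$ and all the dust accelerates for $t>t_2$. If $A_0$ is small compared with $F(t_1)$, the contrast at the centre of the void is as close to $-1$ as we wish before $t_1$. This proves (iv).

We finally turn to class I and to the symmetric metrics with $R=R(t)$, in order to complete (i) and to prove (v). In class I, (\ref{classI}) gives
\[
W\dot F=H',\qquad WN=-P'/2,\qquad WQ=\bar R'/3 ,
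\]
and (\ref{E2}) is the radial derivative of (\ref{E1}). Put $m=(\bar R-V_\phi)/3$. For a proper metric $m=0$, because $Q=0$. For $A=0$, equation (\ref{E3}) says that $(Y^3m)'=0$. In both cases
\begin{equation}\label{mP}
\dot m=(\zeta-3J)\,m,\qquad \dot P=-2(J+h)P ,
\end{equation}
for some function $\zeta(t)$. With $T=\dot J+4hJ$ and $B=\dot h+2h^2$, the definition of $m$ and equation (\ref{E1}) read
\begin{equation}\label{ab}
V_\phi=6T+12J^2+6P-3m+6B,\qquad \frac V\phi=4T+6J^2+2P+6B .
\end{equation}
Since $\phi$ and $B$ depend on time only, there are functions $\kappa(t)$ and $\alpha(t)$ such that
\begin{equation}\label{mT}
m=J^2+P-\kappa,\qquad T=-\tfrac32J^2-\tfrac12P+\alpha .
\end{equation}
We differentiate the first relation and use (\ref{mP}) and the second relation. The terms in $J^3$ and $JP$ cancel, and we are left with
\begin{equation}\label{star}
(\zeta+8h)J^2+(3\kappa-2\alpha)J+(\zeta+2h)P+\dot\kappa-\zeta\kappa=0 .
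\end{equation}

As $J'=W\dot F\neq0$, we may use $J$ as the radial coordinate at each time, and (\ref{star}) is an identity in $J$. Because $h\neq0$, it requires $\zeta+2h\neq0$. So $P$ is a polynomial in $J$ of degree at most two, and its coefficient of $J^2$ is
\[
P_2=-\frac{\zeta+8h}{\zeta+2h}\neq-1 .
\]
By (\ref{mT}) this excludes $m=0$. \emph{There is no proper solution of class I}, and (i) is proved.

For $A=0$, suppose that $P$ is not zero and has degree $j$. The coefficient of $J^2$ in $\dot J$ is $-(3+P_2)/2$, so the terms in $J^{j+1}$ of the second equation of (\ref{mP}) give $j(3+P_2)=4$. For $j=2$ this means $P_2=-1$, and for $j\leq1$ it means $3j=4$. Both are impossible. Hence $K=0$ and $\epsilon=W^2>0$, so the metric is spherically symmetric. Now (\ref{star}) gives $\zeta=-8h$, $\alpha=3\kappa/2$ and $\dot\kappa=-8h\kappa$, and (\ref{ab}) becomes
\[
V_\phi-\frac V\phi=6\kappa,\qquad \frac V\phi=6\kappa+6B .
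\]
Writing $\kappa=-\frac49c\,\phi^{-8}$ with a constant $c$, we obtain $V=R_0\phi+\frac13c\,\phi^{-7}$. So $c\neq0$ and $f\propto|R-R_0|^{7/8}$. In terms of $w=\phi^2$ and $U=(\phi Y^3)^{1/2}$, the equations for $B$, for $T$ and for $m$ become respectively
\begin{equation}\label{ermakov}
\ddot w=\frac{R_0}3\,w+\frac c{w^3},\qquad \ddot U=\frac{R_0}3\,U,\qquad
\Big[(w\dot U-U\dot w)^2+\frac{cU^2}{w^2}\Big]'=0 .
\end{equation}
The bracket is the Ermakov--Lewis invariant \cite{Lewis} of the first two equations, so it is constant in time. The last condition only places the initial data of $U(t,r)$ on a conic. Conversely, (\ref{ermakov}) implies (\ref{ab}) and $(Y^3m)'=0$, and therefore all the field equations. For a non-zero invariant we get inhomogeneous solutions. Their density is $\rho=\phi\,[9h(J^2+\kappa)/(2J)-3\dot h]$, which is positive where $hJ$ is large.

In class II with $A=0$ we have $\beta=0$ and $\chi=F$. Equations (\ref{E2}) and (\ref{E3}) give
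\[
J\,\frac{\dot F}{F}=P+\frac12\,(V_\phi-\bar R).
\]
If $\dot F/F$ does not depend on $r$, the metric is spatially homogeneous. Otherwise $J=0$, so $\phi\propto a$ and $V_\phi=\bar R-2P=6B+4P$, while (\ref{E1}) gives $V/\phi=6B+2P$. It follows that $V/\phi=R_0-k/a^2$ and $R=R_0+k/a^2$. So $k\neq0$ and $f\propto|R-R_0|^{1/2}$. Conversely, all the field equations hold if $d^2(a^2)/dt^2=R_0a^2/3-k$ and $F$ is, for each $r$, any solution of the linear equation (\ref{E2}). These are the counterparts with $Y'=0$ of the solutions of Sussman and Jaime \cite{SJ}. This proves (v).

To conclude, the passage from deceleration to acceleration found in \cite{CMR} for a homogeneous universe can be realized exactly without any isometry, together with the nonlinear growth of structure. This happens in closed form in (\ref{closed}), and on complete slices in the model obtained from (\ref{plane}). Both families which Noether point symmetries select in FRW cosmology, with exponents $3/2$ and $7/8$, come out of the classification, although no such symmetry was required. We do not claim a better fit to the data. In the model (\ref{plane}) the early expansion goes as $t^{5/6}$ rather than $t^{2/3}$, and the effective gravitational constant varies at a rate comparable to $H$ while the structure grows. Whether other theories admit exact dust solutions without symmetry, outside the Szekeres form, remains open.

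\end{document}
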